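\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the polynomial\\ Graph Minor Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Graph Minor Structure Theorem of Robertson and Seymour, the graphs that exclude a non-planar
$t$-vertex graph $H$ as a minor are clique-sums of graphs that nearly embed in surfaces where $H$ does not
embed. Gorsky, Seweryn, and Wiederrecht [arXiv, 2025] showed that the number of apices and the width of the
vortices can be taken in $O(t^{2300})$. We give a much shorter proof of their theorem. It keeps the condition
on the surfaces, needs fewer than $\frac12(t-3)(t-4)$ vortices, and yields the bound $O(t^{1402})$.
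\end{abstract}

\section{Introduction}

Forbidding a graph $H$ as a minor imposes a great deal of structure. If $H$ is planar, it bounds the
treewidth. Otherwise the structure is described by the \emph{Graph Minor Structure Theorem} (GMST) of
Robertson and Seymour \cite{RS16}, in terms of surfaces, vortices, and apices.

A \emph{drawing with $b$ vortices} of a graph $G$ in a surface $\Sigma$ is a decomposition
$G=F\cup V_1\cup\dots\cup V_b$ with the following properties. The graph $F$ is drawn in $\Sigma$ without
crossings, and the \emph{vortices} $V_i$ are pairwise disjoint. There are disjoint closed discs, the $i$th of
which meets $F$ exactly in the vertices $x_1,\dots,x_n$ of $F\cap V_i$, and these lie on its boundary in this
order. They are the \emph{nodes} of $V_i$. The vortex has \emph{width} at most $w$ if it has a
path-decomposition $(B_1,\dots,B_n)$ with $x_j\in B_j$ and $|B_j|\le w$ for all $j$. A graph is
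\emph{$k$-near embeddable} in $\Sigma$ if, after deleting at most $k$ vertices (the \emph{apices}), it has a
drawing in $\Sigma$ with at most $k$ vortices of width at most $k$.

\smallskip
\textbf{Our result.} We give a new proof of the main theorem of Gorsky, Seweryn, and Wiederrecht (GSW)
\cite{GSW}, who obtained it with exponent $2300$. Theorem~\ref{thm:global} is a more precise form.

\begin{theorem}\label{thm:main}
There is a function $\mathsf{clique}(t)\in O(t^{1402})$ with the following property. If $H$ is non-planar and
has $t$ vertices, then every $H$-minor-free graph can be built by clique-sums from graphs that are
$\mathsf{clique}(t)$-near embeddable in surfaces where $H$ does not embed.
\end{theorem}

No result of \cite{GSW} is used. The results we import are stated in Section~\ref{sec:prelim}. GSW also give
algorithms, and versions that record a large surface wall and the position of the minor relative to a given
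mesh. We do not treat these additions.

\paragraph{A short history of proofs of the GMST.}
The original proof rests on much of the Graph Minors series and gives no explicit bounds. Lov\'asz \cite{Lov}
asked for simpler proofs with explicit bounds. Kawarabayashi, Thomas, and Wollan (KTW) \cite{KTW18,KTW21}
found one with bounds $2^{\mathrm{poly}(t)}$ and conjectured that polynomials suffice. GSW confirmed this, and
asked in turn for a simpler proof. To our knowledge, theirs has remained the only proof with polynomial
bounds. Later work extends it, for instance to annotated graphs \cite{GPW}, or is concerned with the time
needed to compute the decomposition \cite{HJ}.

\subsection{A short overview of the proof}

Like KTW and GSW, we start from a flat wall and enlarge the drawn part of the graph by flat bands. The rest of
the graph attaches to holes in the surface, each surrounded by many disjoint cycles. For polynomial bounds
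there must be few steps, and each step may use up only a few of these cycles. Three changes make this short.

\paragraph{Crooked transactions need not be orthogonalised.}
A band helps only if it raises the genus or splits a hole into two holes that are not flat. Crooked
transactions certify this, but their paths must first be made to run straight across the cycles. KTW pay for
this with a number of cycles proportional to the number of paths. GSW lower the price to a constant, in what
they regard as the hardest part of their proof. We look for crooked transactions only between vertices that
already have straight paths to the outside. If there is none, we obtain a rendition with one shallow vortex,
which however ignores the surrounding cycles. A short count shows that it can conflict with them only close to
its vortex, so that enlarging the vortex repairs it (Lemma~\ref{lem:repair}).

\paragraph{Progress is easy to measure.}
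To flatten a band we delete only the edges between the apices and the band, and so no hole turns flat by
accident. When there are too many holes, Gallai's theorem yields two of them that are joined through a single
vertex and are otherwise flat. We set this pair aside for good. This replaces the transaction meshes and
signatures of GSW.

\paragraph{One theorem finds all minors.}
We do not carry a surface wall along. It is enough to know that the surface has no short essential curve,
because then every small drawing can be routed in it (Theorem~\ref{thm:route}).

\smallskip
Several ideas are borrowed. From GSW we take the device of pushing cycles outwards (their cozy nests), the
rerouting of detours along a cycle (their gangplanks), the repeated use of Gallai's theorem, and the number
$\frac12(t-3)(t-4)$. The count in Lemma~\ref{lem:repair} is related to their observation that a cycle pulled
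through a flat transaction forces a large linkage in the next cycle. Shortest cut graphs were studied by
Erickson and Har-Peled \cite{EH}. The final reduction of the number of vortices is in the spirit of
\cite{DKMW}, and the passage from local to global structure follows \cite{RS10,DKMW}.

\subsection{The structure of this paper}

Section~\ref{sec:route} proves the routing theorem, and Section~\ref{sec:frames} introduces the partial
drawings that we grow. Sections~\ref{sec:sectors} and~\ref{sec:repair} deal with holes at which no band can be
added, and Section~\ref{sec:band} adds a band. Sections~\ref{sec:local} and~\ref{sec:global} derive the local
and the global theorem.

\section{Preliminaries}\label{sec:prelim}

We fix a non-planar graph $H$ with $t$ vertices, put $\kappa=\frac12(t-3)(t-4)$, and let $H^+$ be obtained from
$H$ by subdividing each edge once. All implied constants are absolute. Graphs may have parallel edges. Surfaces
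are connected and closed unless we say otherwise, genus means Euler genus, and everything is piecewise linear.

A \emph{curve} in a drawing is simple and meets the graph only in vertices. Its \emph{length} is the number of
these vertices. We use the planar forms of Menger's theorem without comment. For example, in an annulus bounded
by two disjoint cycles, the maximum number of disjoint paths across equals the minimum length of a closed curve
around, and the maximum number of disjoint cycles around equals the minimum length of a curve across.

\paragraph{Societies and renditions.}
A \emph{society} $(J,\Omega)$ is a graph with a cyclically ordered set $\Omega$ of vertices. Two disjoint
$\Omega$-paths \emph{cross}, or form a \emph{cross}, if their ends alternate in $\Omega$. A \emph{transaction}
is a set of disjoint $\Omega$-paths between two disjoint segments of $\Omega$, and the \emph{depth} of the
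society is the largest order of a transaction. A transaction is \emph{planar} if no two of its paths cross, and
a \emph{crosscap transaction} if every two cross. It is \emph{crooked} if, for each of its paths, both arcs of
$\Omega$ between the ends of that path contain an end of another one.

A \emph{rendition} of $(J,\Omega)$ consists of a disc $\Delta$, some vertices of $J$ placed in $\Delta$ (the
\emph{nodes}), and closed discs in $\Delta$ (the \emph{cells}) that meet each other only in nodes and have nodes
only on their boundaries. The nodes on $\partial\Delta$ are the vertices of $\Omega$, in order. Each edge of $J$
belongs to one cell, together with its ends. A node belongs to the cells on which it lies, and every other
vertex is an \emph{inner} vertex of a single cell. All cells are \emph{ordinary}, meaning that they have at most
three nodes, except possibly one, the \emph{vortex}. The \emph{depth} of a vortex, or of the rendition, is the
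depth of the society formed by the vortex and its nodes. The \emph{regions} are the components of $\Delta$ minus
the cells and nodes, and curves run through regions and nodes. We may assume that each node of an ordinary cell
is incident with an edge of that cell, and we discard a vortex without edges.

\begin{proposition}[Two Paths Theorem, see \cite{RS9,KTW18}]\label{prop:two}
A society has no cross if and only if it has a rendition without a vortex.
\end{proposition}

\begin{proposition}[Robertson and Seymour \cite{RS9}; for the constant see {\cite[Lemma 3.6]{KTW21}}]
\label{prop:crooked}
Let $q\ge4$. Every society has a crooked transaction of order $q$ or a rendition of depth at most $6q$.
\end{proposition}

\begin{proposition}[Robertson and Seymour \cite{RS9}]\label{prop:linear}
If $(J,(x_1,\dots,x_n))$ has depth at most $d$, then $J$ has a path-decomposition $(B_1,\dots,B_n)$ with
$x_j\in B_j$ and $|B_j\cap B_{j+1}|\le d$ for all $j$.
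\end{proposition}

\paragraph{Paths and curves.}

\begin{proposition}[Gallai \cite{Gal}]\label{prop:gallai}
For every set $X$ of vertices of a graph, there are $k$ disjoint paths each joining two vertices of $X$, or
some set of at most $2k-2$ vertices meets all such paths.
\end{proposition}

\begin{proposition}[Robertson and Seymour \cite{RS6}]\label{prop:disc}
Let a graph be drawn in a disc, and let its vertices on the boundary be partitioned into classes, no two of
which interleave. Suppose that the length of every curve through the interior between two boundary points is at
least the number of classes meeting both closed arcs between these points. Then there are disjoint trees, one
containing each class.
\end{proposition}

\begin{proposition}[Matou\v sek, Sedgwick, Tancer, and Wagner {\cite[Theorem 1.2]{MSTW}}]\label{prop:untangle}
Consider two systems, each of at most $m$ disjoint arcs, in a compact surface with boundary, where every arc
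meets the boundary exactly in its ends. Some homeomorphism that fixes the boundary pointwise maps the second
system to one that crosses the first $O(m^4)$ times.
\end{proposition}

\paragraph{Walls.}
We use the terminology of \cite{KTW18} for walls.

\begin{proposition}[Flat Wall Theorem \cite{KTW18}]\label{prop:flat}
Let $G$ have no $K_t$-minor and let $M$ be a $49152t^{24}(40t^2+r)$-wall in $G$. Then there are a set $A$ of at
most $12288t^{24}$ vertices, an $r$-subwall $M'$ of $M$ in $G-A$, and a separation $(X,Y)$ of $G-A$ with
$V(M')\subseteq Y$, such that $X\cap Y$ lies on the outer cycle of $M'$ and contains its corners, and
$(G[Y],X\cap Y)$, ordered along this cycle, has a rendition without a vortex.
\end{proposition}

The last result is the polynomial Grid Theorem \cite{CC,CT} for a prescribed tangle.

\begin{proposition}[Thilikos and Wiederrecht {\cite[Theorem 4.2]{TW}}, after \cite{KTW21}]\label{prop:wall}
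For every $w\ge3$ there is $k\in O(w^{20})$ with $k\ge w$ as follows. Let $X\subseteq V(G)$ be such that for
every set $S$ of at most $k$ vertices, some component of $G-S$ contains more than $\frac23|X|$ vertices of $X$.
Then $G$ has a $w$-wall such that, whenever $|S|<w$, this component contains all horizontal paths avoiding $S$.
\end{proposition}

\paragraph{Shadows.}
To \emph{reduce} a connected vertex set $D$ with at most three neighbours is to delete $D$ and join every two of
its neighbours by an edge. A path with ends outside $D$, or a cycle not contained in $D\cup N(D)$, then has an
\emph{image}, obtained by skipping its vertices in $D$. Disjoint paths have disjoint images. To \emph{reduce a
rendition} is to reduce all components formed by inner vertices of ordinary cells. What remains of these cells
can be drawn without crossings.

To \emph{pay} for a vertex is to delete it or some of its edges. A \emph{shadow} of $G$ of \emph{cost} $a$ is a
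graph obtained from $G$ by reductions and by paying for at most $a$ vertices, in any order.

\begin{lemma}\label{lem:shadow}
Let $G'$ be a shadow of $G$ and let $A$ be the set of vertices paid for. If $G$ has no $H^+$-minor, then neither
has $G'$. Moreover, $G'$ contains every edge of $G-A$ with both ends in $G'$, and the neighbours in $G-A$ of any
component of $G-A-V(G')$ form a clique of size at most three in $G'$.
\end{lemma}

\begin{proof}
Consider the reduction of a set $D$. As $H^+$ is simple and triangle-free, a minimal model of it uses at most two
of the new edges. Contracting $D$ onto a common end creates these edges. The second statement follows by
induction. Indeed, the neighbourhood of an earlier component adjacent to $D$ is a clique meeting $D$, and so lies
in $D\cup N(D)$.
\end{proof}

\section{Routing in a surface}\label{sec:route}

Let $F$ be drawn in a surface $\Sigma$ of genus $g$, and let $X\subseteq V(F)$ with $|X|\ge2$. We call $(F,X)$
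\emph{$\theta$-wide} if every curve joining two vertices of $X$ has length at least $\theta$, and every closed
curve of length less than $\theta$ bounds a disc with no vertex of $X$ in its interior.

\begin{theorem}\label{thm:route}
There is a constant $c$ with the following property. Let $J$ be a subcubic graph without isolated vertices drawn
in $\Sigma\setminus X$, and let $m\ge|E(J)|+g+|X|$. If $(F,X)$ is $cm^5$-wide, then some homeomorphism of
$\Sigma$ that fixes $X$ pointwise maps $J$ onto a subgraph of $F-X$, and each edge of $J$ onto a path with at
least two edges.
\end{theorem}

\begin{proof}
A \emph{cut graph} is a graph drawn in $\Sigma$ that meets $F$ only in vertices, has $X$ among its vertices, and
has a single face, which is an open disc. To get one, start with such a graph with several disc faces and delete
edges between distinct faces. Let $\Gamma$ be a cut graph through the fewest vertices of $F$. After pruning and
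suppressing, its vertices outside $X$ have degree at least three, so it has at most $3m$ edges by Euler's formula.

Let $N\in O(m^4)$ be the bound on crossings obtained below, and choose $c$ so that $cm^5>(3m+3)(5N+1)$. An edge
of $\Gamma$ is \emph{long} if its interior contains at least $5N$ vertices of $F$. No cycle of $\Gamma$ separates
$\Sigma$. By wideness, every cycle of $\Gamma$ and every path of $\Gamma$ between two vertices of $X$ therefore
has a long edge. So the other edges extend to a spanning forest of $\Gamma$ with exactly one vertex of $X$ in
each tree.

Move $J$, keeping $X$ fixed, so that it avoids this forest, its vertices avoid $\Gamma$, and each of its edges
crosses $\Gamma$ in three chosen points. Remove small open discs around the trees, the vertices of $J$, and the
chosen points. This turns $\Gamma$ and $J$ into two systems of at most $6m$ arcs. By
Proposition~\ref{prop:untangle} we may assume that $J$ crosses $\Gamma$ at most $N$ times, and only in long
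edges. Slide the crossings along these edges onto distinct vertices of $F$, called \emph{gates}, so that at least
$2N$ vertices of $F$ lie between each gate and either end of its edge.

Cut $\Sigma$ open along $\Gamma$, and delete all vertices on the boundary of the resulting disc except the copies
of gates. The graph $J$ falls into disjoint arcs and subcubic stars, which partition these at most $2N$ copies
into classes that do not interleave. To apply Proposition~\ref{prop:disc}, let $\lambda$ be a curve across the
disc with ends $x,y$ and with $\ell$ vertices in its interior. We may assume that $\ell<2N$.

The graph $\Gamma\cup\lambda$, with vertices at $x$ and $y$, has two faces. Deleting an edge between them gives a
cut graph, so each such edge has at most $\ell$ vertices of $F$ in its interior. These edges form a subgraph with
even degrees. Each of its cycles is short, so it bounds a disc with no vertex of $X$ inside and hence uses
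$\lambda$. Thus the subgraph is a single cycle $\lambda\cup\mu$. Any edges of $\Gamma$ inside its disc would have
the same face on both sides, and so would lead to a leaf outside $X$. Hence $\mu$ is one of the two boundary arcs
between $x$ and $y$. If $\mu$ contains a gate, then it cannot reach an end of the edge of $\Gamma$ through that
gate, and so it has at most $\ell$ vertices in its interior. In all cases the number of gates on $\mu$ is at most
the length of $\lambda$, as required.

Proposition~\ref{prop:disc} now gives disjoint trees, which we take minimal. After regluing, they form a copy of
$J$ isotopic to the present drawing, with at least three gates on each edge.
\end{proof}

We apply Theorem~\ref{thm:route} only with $m\in O(t^2)$. Fix $\theta\in O(t^{10})$ large enough for all these
applications.

\section{Frames}\label{sec:frames}

Until Section~\ref{sec:global}, the graph $G$ has no $H^+$-minor. A \emph{frame} in $G$ is a subgraph $F$ drawn in
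a surface, with at least two distinguished faces called \emph{holes}. Each hole is a disc bounded by a
\emph{boundary cycle}. It comes with a \emph{collar}, which is a closed annulus between the boundary cycle and a
second cycle of $F$, its \emph{outer cycle}. The collars are pairwise disjoint. A \emph{radial path} crosses a
collar and meets each of these two cycles in a single vertex. The frame has \emph{width} $s$ if
\begin{description}
\item[F1] each collar contains $s$ disjoint cycles around the hole and $16s$ disjoint radial paths, and
\item[F2] each closed curve of length less than $s$ that avoids the holes bounds a disc that avoids the holes.
\end{description}
To \emph{peel} a collar to a cycle $C$ around its hole is to remove from $F$ everything strictly inside $C$. This
preserves \textbf{F2} and the number of radial paths.

Vertices on a boundary cycle are \emph{free} if they are ends of disjoint radial paths. A \emph{jump} is a path of
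$G$ between free vertices of two distinct holes. A \emph{cross at a hole} is a pair of disjoint paths whose ends
are free together and alternate on its boundary cycle. In both cases the paths may meet $F$ only in boundary
cycles.

\begin{lemma}\label{lem:minor}
Consider a frame of width $s>\theta$ in a surface $\Sigma$ of genus at most $t^2+1$. Then
\begin{enumerate}
\item[(i)] $H$ does not embed in $\Sigma$, and in particular the genus is less than $t^2$,
\item[(ii)] there are no $\binom t2$ disjoint jumps with all ends at distinct holes, and
\item[(iii)] there are no $\kappa$ disjoint crosses at distinct holes.
\end{enumerate}
\end{lemma}

\begin{proof}
Contract each hole, with its boundary cycle, to a vertex. Let $X$ consist of the vertices for the holes in
question, with others added if necessary to make $|X|\ge2$. Delete the remaining new vertices and call the result
$\hat F$. Consider a curve of length less than $\theta$. If it passes inside the second innermost of the $s$
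cycles of a collar, then it misses one of the outer $s-1$ cycles and stays inside it. So it does not join two
vertices of $X$, and by the radial paths it does not surround one. To any other closed curve \textbf{F2} applies.
Thus $(\hat F,X)$ is $\theta$-wide.

(i) Otherwise split the vertices of a drawing of $H$ to make it subcubic, and add pendant edges at isolated
vertices. Theorem~\ref{thm:route} then gives an $H^+$-minor. Note that $K_t$ embeds in every surface of genus at
least $t^2$.

For the other parts, a \emph{web} around $x\in X$ consists of four concentric cycles, bounding discs that meet $X$
only in $x$, and four disjoint \emph{spokes} across them. We claim that any $p\le4$ free vertices at $x$ can be
linked, inside the disc of a web in $\hat F-X$ and without further vertices on boundary cycles, to the outer ends
of any $p$ spokes. Indeed, a set $S$ of fewer than $p$ vertices misses one of the $p$ radial paths, one of the $p$
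spokes, a cycle of the web, and a cycle of the collar disjoint from the boundary cycle. If $S$ separated these two
cycles, then a closed curve of length at most three in the annulus between them would contradict wideness. The
claim follows from Menger's theorem. By planarity the linkage respects the cyclic order.

(ii) Draw $t$ disjoint paths and attach each of them to spokes of $t-1$ webs, so that the two webs for each jump
belong to a different pair of paths. Make this graph subcubic and apply Theorem~\ref{thm:route}. By the claim, the
jumps complete it to a model of $H^+$.

(iii) In the strip $0\le x\le t-2$ of the plane, draw the tangents to $y=x^2$ at $x=1,\dots,t-3$. They cross in
$\kappa$ points. Near each crossing, join the two tangents by an edge. Add the curve $y=x^2+1$, joined by an edge
to each point of tangency, and add the two sides of the strip, joined by an edge far below. These $t$ paths are
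pairwise adjacent. Replace each crossing by a web whose spokes continue the four half-lines, and copy the drawing
to $\Sigma$ with the webs around the given holes. Make it subcubic and apply Theorem~\ref{thm:route}. By the claim,
the crosses join up opposite spokes, and again we have a model of $H^+$.
\end{proof}

\paragraph{Bands.}
Let $B\subseteq G$ be drawn in a rectangle whose four sides are paths of $B$. Suppose that $B$ meets a frame $F$
of width $s$ exactly in the top and the bottom side, and that these are disjoint subpaths of boundary cycles.
Remove the one or two holes involved, glue in the rectangle, and cap the new boundary cycles with new holes.
Either one hole has become two and the genus is unchanged, or there is a single new hole and the genus has grown
by one or two. We call $B$ a \emph{band} if
\begin{description}
\item[B1] there are disjoint paths $P_1,\dots,P_{2s}$, numbered from left to right and avoiding the left and right
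side, each formed by a radial path, a path of $B$ from top to bottom, and a radial path, and
\item[B2] each new boundary cycle contains, outside $B$, the ends of $16s$ disjoint radial paths that avoid
all $P_i$.
\end{description}
Let $N$ be the union of the rectangle and the collars it touches. Cutting $N$ along any $P_i$ leaves one annulus
around each new hole. The new collars are the annuli left by removing the strip strictly between $P_s$ and
$P_{s+1}$.

\begin{lemma}\label{lem:glue}
If $B$ is a band, then $F\cup B$ is a frame of width $s$.
\end{lemma}

\begin{proof}
A curve across a new collar crosses an old collar, or meets all of $P_1,\dots,P_s$, or meets all of
$P_{s+1},\dots,P_{2s}$. Together with \textbf{B2} this gives \textbf{F1}. For \textbf{F2} we need only consider a
closed curve of length less than $s$ that meets the rectangle. It misses a cycle of each old collar, so it lies in
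$N$. It also misses some $P_i$ and, for each new hole, a radial path from \textbf{B2}. These paths cut $N$ into
discs.
\end{proof}

\paragraph{Pieces.}
A frame is \emph{closed} if all edges of $G$ at vertices of $F$ off the boundary cycles belong to $F$. Its
\emph{core} consists of the collars and of everything in $G$ outside $F$. The components of the core that contain
boundary cycles are its \emph{pieces}. The other components are components of $G$, and we reduce them as they
arise. For a hole $h$ of a piece $K$, we write $(K,h)$ for the society formed by $K$ and the outer cycle of $h$.
The piece is \emph{flat} if it has just one hole $h$ and $(K,h)$ has no cross. Peeling does not change the pieces.

\section{Ladders and sectors}\label{sec:sectors}

Let $K$ be a piece of a closed frame of width $s\ge10$. In this section and the next we do not use \textbf{F2}.
We prepare each collar of $K$ as follows.

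\paragraph{Ladders.}
Let $N_1$ be the outer cycle, and let $N_{j+1}$ be the outermost cycle around the hole that lies strictly inside
$N_j$. By \textbf{F1}, $N_s$ exists. The face on the outer side of any edge of $N_{j+1}$ is incident with a vertex
of $N_j$, as otherwise $N_{j+1}$ could be moved across this face. So from each vertex of $N_{s-1}$, and from the
midpoint of each edge of $N_s$, there is a \emph{short curve} to $N_1$ that passes through one vertex of each of
$N_{s-1},\dots,N_1$ and through no other vertex.

Put $C_0=N_s$ and $C_2=N_{s-2}$. Let $C_1$ and $C_3$ be the innermost cycles strictly outside $C_0$ and $C_2$.
They lie weakly inside $N_{s-1}$ and $N_{s-3}$ respectively, so peeling to $C_3$ leaves width $s-3$. By the choice
of the cycles, each bridge of $C_0\cup C_1$ drawn between them has at most one attachment on each. We reduce the
interiors of these bridges, and do the same between $C_2$ and $C_3$. This affects neither \textbf{F1} nor
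\textbf{F2}. Now both annuli contain only edges from one of their cycles to the other, called \emph{rungs}.

Let $R$ be the part of $K$ on or inside the cycles $C_1$ of all its holes. It is connected, and every edge of $R$
at a vertex of $C_1$ belongs to $C_1$ or is a rung.

\paragraph{Sectors.}
Let $U_1,\dots,U_u$ be a maximum family of disjoint paths across the annulus from $C_0$ to $N_1$, in cyclic order.
Then $u\ge16s$. For $1\le i\le u/4s$, take a short curve $\gamma_i$ from an edge of $C_0$ between $U_{4si}$ and
the next path. It has fewer than $s$ vertices, so it stays strictly between $U_{4si-s}$ and $U_{4si+s}$. Hence
these curves are disjoint and cut the annulus into at least four closed discs, each of which meets $C_1$, $C_2$,
and $C_3$ in one subpath.

Each disc meets at most $10s$ of the paths $U_j$. By maximality it contains at most $10s$ disjoint paths from
$C_0$ to $N_1$. So a shortest curve from $\gamma_i$ to $\gamma_{i+1}$ in the disc, its \emph{lid}, has length at
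most $10s$. Any vertex of the lid on $C_0$ is incident with a rung in the disc. The part of the graph in the disc
on or outside $C_1$ is a \emph{sector}. Its \emph{base} is its subpath of $C_1$, and its \emph{rim} consists of the
at most $12s$ vertices on $\gamma_i$, $\gamma_{i+1}$, and the lid. The ends of the base lie on $N_{s-1}$, and every
path from $N_1$ to $C_0$ meets a rim.

Each disc contains a path $U_j$ that avoids $\gamma_i$ and $\gamma_{i+1}$. Follow it from $N_1$, and shortcut it
within the disc along $C_3$, $C_2$, and $C_1$ in turn, so that it meets each of these cycles in a subpath. Its
first vertex on $C_1$ is the \emph{terminal} of the sector, and the part up to this vertex is the \emph{access
path}. Let $\Omega_h$ be the cyclically ordered set of terminals at the hole $h$. The remaining parts of the paths
link $\Omega_h$ to $C_0$ disjointly in $R$.

\begin{lemma}\label{lem:lift}
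Let $\mathcal S$ be a set of sectors. Let $J\subseteq K$ meet each of them exactly in its base and contain all
rungs at these bases. For $x$ on the rim of a sector in $\mathcal S$, let $x^*$ be the terminal of any such sector.
For a vertex $x$ of $J$ on none of these bases and rims, let $x^*=x$. Then for every $T\subseteq V(J)$ there is a
set $T^+$ of $O(s|T|)$ vertices such that, whenever two such vertices $x,y$ are connected in
$(J\cup\bigcup\mathcal S)-T^+$, the vertices $x^*,y^*$ are connected in $J-T$.
\end{lemma}

\begin{proof}
Suppose that $v\in T$ lies on one of the bases but not on $N_{s-1}$. Let $I$ be the minimal subpath of the base
that contains $v$ and has both ends on $N_{s-1}$. The rungs at inner vertices of $I$ all end in the same vertex of
$C_0$, for otherwise some edge of $C_0$ would have an outer face that misses $N_{s-1}$. Replace $v$ by this vertex,
if it exists, and the ends of $I$. Doing this for every such $v$ gives a set $T'$. Each component of $J-T'$ avoids
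$T$ or is the interior of one of the paths $I$.

Mark the sectors in $\mathcal S$ whose base meets $T'$. Let $T^+$ consist of $T'$, the rims of the marked sectors,
and the vertices of a short curve from each vertex of $T'$ on a base. Take a path from $x$ to $y$ avoiding $T^+$,
and consider a subpath that leaves $J$ and runs to its next vertex in $J$, or to $x$ or $y$. If this subpath runs
through unmarked sectors, then we use their bases instead. These are connected, contain the terminals, and avoid
$T'$. Otherwise it stays in one marked sector and has both ends on its base. The part of the base between these
ends avoids $T'$, since the subpath would meet the short curve from any vertex of $T'$ there. Finally, if $x$ or
$y$ is a rim vertex on $C_0$, then a rung joins it to the base of its unmarked sector. So $x^*$ and $y^*$ lie in
one component of $J-T'$. This component avoids $T$, because $x^*$ is not on the base of a marked sector.
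\end{proof}

\section{Extending a rendition over the collars}\label{sec:repair}

A rendition of $(R,\Omega_h)$ takes no account of the collars, and the cycles $C_1$ may wander through it. We now
show that they cannot wander far from the vortex.

A path or cycle $P$ in a graph $J$ is \emph{lined} by a cycle $D$ disjoint from it if every edge of $J$ at a
vertex of $P$ belongs to $P$ or ends on $D$. Thus $C_1$ is lined by $C_0$ in $R$.

\begin{lemma}\label{lem:lined}
Consider a rendition of $(J,\Omega)$. Let $P$ be a path with ends in $\Omega$, or a cycle that lies in no ordinary
cell. Let $P$ be lined by a cycle $D$ that lies in no ordinary cell.
\begin{enumerate}
\item[(i)] The ordinary cells can be split so that each edge of $P$ outside the vortex forms a cell of its own.
\item[(ii)] Let $Q$ be the cycle $P$, disjoint from $\Omega$, or an $\Omega$-path in $P$ between consecutive
vertices of $\Omega$. Suppose that $Q$ has no edge in the vortex and that $J-V(Q)$ is connected and meets $\Omega$.
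Then $Q$, closed up along $\partial\Delta$ if it is a path, bounds a disc with no edge inside.
\end{enumerate}
\end{lemma}

\begin{proof}
An ordinary cell with an edge of $P$ has at least two nodes on $P$. So it has at most one node $y$ on $D$, and
therefore no inner vertex on $D$. Its edges at vertices of $P$ thus form subpaths of $P$ between nodes, together
with edges from these to $y$. We draw them without crossings. The rest of the cell is attached at most at $y$, and
remains as a smaller cell. In (ii), the graph $J-V(Q)$ lies outside the disc, and every edge not in $Q$ has an end
in it.
\end{proof}

A \emph{gap} at a hole $h$ is a subpath of its cycle $C_1$ between consecutive terminals. In a rendition of
$(R,\Omega_h)$, neither $C_0$ nor $C_1$ of $h$ lies in an ordinary cell, as both are linked to $\Omega_h$ by four
disjoint paths. Moreover, deleting a gap, or the cycle $C_1$ of any other hole, leaves $R$ connected.

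\begin{corollary}\label{cor:cross}
If $K$ has a single hole $h$ and is not flat, then $(R,\Omega_h)$ has a cross.
\end{corollary}

\begin{proof}
Otherwise $(R,\Omega_h)$ has a rendition without a vortex. By Lemma~\ref{lem:lined} we can shrink $\Delta$ until
all vertices of $C_1$ lie on its boundary. Adding the rest of the collar shows that $K$ is flat.
\end{proof}

\begin{lemma}\label{lem:repair}
Let $h$ be a hole of $K$ and let $d\ge1$. If $(R,\Omega_h)$ has a rendition of depth at most $d$, then $(K,h)$ has
a rendition of depth $O(sd)$.
\end{lemma}

\begin{proof}
If an ordinary cell contains the cycle $C_0$ of another hole, move the cycle $C_1$ of that hole and its rungs into
this cell. If an ordinary cell then contains the cycle $C_1$ of another hole, add the rest of that collar to this
cell. Apply Lemma~\ref{lem:lined} to all remaining cycles $C_1$.

A gap at $h$, or the cycle $C_1$ of another hole, is \emph{dirty} if it has an edge in the vortex. A sector is
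\emph{dirty} if its base shares an edge with a dirty gap or cycle. Everything else is \emph{clean}. Each remaining
clean cycle bounds an empty disc, in which we draw the rest of its collar. Each clean gap bounds an empty disc with
$\partial\Delta$. We shrink $\Delta$ into these discs so that the bases of the clean sectors of $h$ have all their
vertices on $\partial\Delta$. It remains to add the dirty sectors.

\medskip\noindent\textbf{Step 1: The dirty parts are close to the vortex.}
The \emph{distance} of a node is the least length of a curve from it to the vortex. We claim that every node $v$ on
a dirty gap or cycle has distance at most $2d+2$.

We may assume that $v$ is not in the vortex. Follow its cycle $C_1$ from $v$ in both directions up to the first
vertex of the vortex. This gives a path $I$, whose ends are distinct as $C_1$ has an edge in the vortex. Close $I$
up by an arc through the vortex. The resulting closed curve has two sides, and it divides the other nodes of the
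vortex into two segments. Some set $T$ of at most $d$ vertices separates these segments within the vortex.

Each rung at an inner vertex of $I$ lies in an ordinary cell, and hence on one of the two sides. List these rungs
in their order between $C_0$ and $C_1$ in the frame. If two consecutive rungs lie on different sides, then the
subpath of $C_0$ between their ends passes from one side to the other without meeting $I$, and so it meets $T$.
These subpaths are edge-disjoint. Hence the side changes at most $2d$ times.

Now run a curve from $v$ to the vortex alongside $I$, in a direction that stays within the dirty gap or cycle. It
can bypass any vertex on a side where that vertex has no rung. So it needs to pass through only one vertex for each
change of side, which proves the claim.

If the base of a dirty sector overlaps a clean gap, then the empty disc of that gap joins the overlap to the
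terminal, which lies on a dirty gap. So the nodes on bases of dirty sectors have distance at most $2d+3$. Call a
node \emph{near} if its distance is at most $2d+4$. Then every node on or adjacent to such a base is near.

\medskip\noindent\textbf{Step 2: Enlarging the vortex.}
Take the union of the vortex with all cells and closed regions incident with near nodes. Its interior is connected,
so adding the bounded components of its complement in the plane gives a closed disc $\Delta'$. Let $J$ be the union
of the cells in $\Delta'$, and make $J$ the vortex. Every node on $\partial\Delta'$ is joined within $\Delta'$ to
the old vortex by a curve of length at most $2d+5$. Two such curves and a separator of the old vortex separate any
two complementary segments of nodes. So $J$ has depth at most $5d+10$.

Every vertex on or adjacent to the base of a dirty sector now has all its edges from the rendition in $J$, and it is
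a node only if it lies on $\partial\Delta$. For each maximal run of consecutive dirty sectors of $h$, the arc of
$\partial\Delta$ through their terminals and between the ends of the run belongs to $\Delta'$.

\medskip\noindent\textbf{Step 3: Adding the dirty sectors.}
In the collar of $h$, let $\lambda$ be the closed curve that follows the bases of the clean sectors, just outside
their edges, and passes each dirty run along the lids and the curves $\gamma_i$. Keep the drawing of the frame
outside $\lambda$. Inside $\lambda$ use $\Delta$, with the vertices of $\lambda$ in each dirty run placed along the
corresponding arc of $\partial\Delta$. Keep the cells outside $\Delta'$, and put all that remains of $K$ into the
vortex. This is a rendition of $(K,h)$. Indeed, each vertex of $R$ that we have moved is on or adjacent to the base
of a dirty sector, and each edge of $R$ outside $\lambda$ has an end on such a base, so none of them belongs to a
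cell outside $\Delta'$.

Let $\mathcal S$ be the set of all dirty sectors. The new vortex is a subgraph of $J\cup\bigcup\mathcal S$, and the
map $x\mapsto x^*$ of Lemma~\ref{lem:lift} can be chosen to send its nodes to nodes of $J$ in cyclic order. Given a
transaction in the new vortex, the images of its two segments lie in segments that share at most two nodes. At most
$24s$ of its paths have an end mapped to a shared node. Let $T$ be a set of at most $5d+10$ vertices that separates
the rest of the two segments in $J$. By Lemma~\ref{lem:lift}, all other paths meet $T^+$. So the depth is $O(sd)$.
\end{proof}

\section{Adding a band}\label{sec:band}

We keep the notation of Section~\ref{sec:sectors}. A set of $n$ disjoint paths in $R$ is \emph{useful} if it is one
of the following:
\begin{enumerate}
\item[(a)] a linkage between $\Omega_h$ and $\Omega_{h'}$ for distinct holes $h,h'$ whose paths have the same
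cyclic order at both holes, up to reversal;
\item[(b)] a crosscap transaction in some $(R,\Omega_h)$;
\item[(c)] a planar transaction in some $(R,\Omega_h)$ that has a \emph{witness} disjoint from it. A witness is an
$\Omega_h$-path from the left of the transaction to its right, or a cross with all ends on the left together with a
cross with all ends on the right.
\end{enumerate}

\begin{lemma}\label{lem:useful}
Let $q=25n^2+4$. If some $(R,\Omega_h)$ has a crooked transaction of order $q$, or $R$ has $q$ disjoint paths
between $\Omega_h$ and $\Omega_{h'}$ for some $h\ne h'$, then there is a useful set of $n$ paths.
\end{lemma}

\begin{proof}
In the second case the Erd\H os--Szekeres theorem gives (a). In the first case, consider the leftmost path at each
of the two segments. These two paths are distinct by crookedness, so they cross, and the same holds for the two
rightmost paths. The other paths contain a crosscap or planar transaction of order $5n$, and we may assume it is
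planar. If one of the extreme paths crosses $n$ of its paths, then it is a witness for these. Otherwise $n$ of its
paths are crossed by no extreme path, and the two crosses are a witness for them.
\end{proof}

\begin{lemma}\label{lem:band}
There is $m\in O(t^2)$ with the following property. Let $K$ be a piece with at most $4t^2$ holes of a closed frame
of width $s\ge\theta+10$ and genus less than $t^2$. Suppose that $R$ contains a useful set of $16sm$ paths. Then
$G$ has a shadow of cost at most $3t^2$ with a closed frame of width $s-3$ in which all other pieces are unchanged.
Either the genus has grown by one or two, or it is the same and $K$ has been replaced by non-flat pieces with one
more hole in total.
\end{lemma}

\begin{proof}
Peel the collars of $K$ to $C_3$, and let $R'$ be the part of $K$ on or inside the cycles $C_2$. Extend the useful
paths by their access paths, and divide them in order into $m$ \emph{blocks} of $16s$ paths. The \emph{unit} $Y_j$
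consists of the parts in $R'$ of the paths of block $j$, and of the two subpaths of the cycles $C_2$ from the first
path of this block to just before the next block. For $j=m$ we stop at the last path. What remains of the cycles
$C_2$ forms $O(t^2)$ paths and cycles, the \emph{extra units}. All units are connected, subcubic, and pairwise
disjoint.

For $1<j<m$, the parts of the paths of block $j$ inside $C_3$, together with two subpaths of $C_3$, form a band,
where the neighbouring blocks provide \textbf{B2}. We call it a \emph{fence}. By Lemma~\ref{lem:glue}, adding fences
for pairwise non-consecutive blocks, one after the other, gives a frame of width $s-3$, though not a closed one.
There is a hole between any two successive fences, and only the first fence can raise the genus. So
Lemma~\ref{lem:minor} applies to this frame.

\medskip\noindent\textbf{Step 1: Isolating the units.}
Fix a residue $\rho$ modulo $3$ and add the fences with $j\equiv\rho$. Between successive fences $j$ and $j+3$,
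choose a path of block $j+1$ and mark its first vertex on $C_2$. Disjoint paths between marked vertices in
$R'-\bigcup_{j\equiv\rho}V(Y_j)$ extend along the access paths to disjoint jumps. By Lemma~\ref{lem:minor}(ii) and
Proposition~\ref{prop:gallai}, some set $Z_\rho$ of fewer than $t^2$ vertices meets all such paths. Let
$Z=Z_0\cup Z_1\cup Z_2$.

A \emph{fragment} is a component of $Y-Z$ for a unit $Y$. Two fragments are \emph{linked} if $R'-Z$ has a path
between them with no inner vertex in a unit. Call $j$, and also $Y_j$, \emph{good} if $5\le j\le m-4$ and both
$Y_{j-1}$ and $Y_j$ avoid $Z$. No fragment is equal or linked to two good units $Y_j,Y_{j'}$ with $j\equiv j'$. For
otherwise choose $\rho$ different from the residue of $j$ and from that of the unit of the fragment, if it has one.
Then the marked vertices in $Y_{j-1}\cup Y_j$ and in $Y_{j'-1}\cup Y_{j'}$ are joined by a path that $Z_\rho$ should
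meet.

So every fragment is equal or linked to at most three good units. In particular, if $j-1$, $j$, and $j+1$ are good,
then $Y_j$ is linked to no good unit other than $Y_{j\pm1}$. The units that are extra or not good have $O(t^2)$
fragments in total. Hence all but $O(t^2)$ indices $j$ are \emph{quiet}, meaning that $j$ is good and $Y_j$ is
linked only to $Y_{j\pm1}$.

\medskip\noindent\textbf{Step 2: Choosing a flat window.}
Now use the fences with $j\equiv0\pmod 6$. Consider the five blocks $6k+1,\dots,6k+5$ between two of them, and
suppose that these indices are quiet. The first and last path of these blocks reach the cycles $C_3$ from outside in
four \emph{corners}. Let $P$ and $P'$ be the two subpaths of $C_3$ that run across the five blocks between the
corners. Let $D$ be the cycle formed by the $C_2$-paths within the first and last path and the two subpaths of $C_2$
that join them across the five blocks.

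Take the subgraph of $R'-Z$ induced by the five units and by those components of $R'-Z$ minus all units that attach
to these units and to no other. Add $P$, $P'$, and the rungs between $P\cup P'$ and $D$. The result is the
\emph{window} $W_k$. The windows are connected, pairwise disjoint, and disjoint from the fences.

By Lemma~\ref{lem:minor}(iii), fewer than $\kappa$ windows have a cross on their corners. At most $2|Z|$ windows are
the first or the last window adjacent to some vertex of $Z$. So if $m$ is a large enough multiple of $t^2$, then some
window $W_k$ is of neither kind. Pay for $Z$ by deleting the edges between $Z$ and $W_k$. From now on we forget the
fences.

Take a rendition of $W_k$ on its corners without a vortex. Both $P$ and $P'$ are lined by $D$, and the rungs link $D$
to the corners by four disjoint paths. By Lemma~\ref{lem:lined} we may assume that all vertices of $P$ and $P'$ lie
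on $\partial\Delta$. Reducing this rendition would give a drawing in $\Delta$. Let $B$ be the rectangle in that
drawing between the images of the last path of block $6k+2$ and the first path of block $6k+4$. Let $\mathcal D$ be
the set of those components of inner vertices that have a neighbour in $B$.

Neither $B$ nor any member of $\mathcal D$ meets $Y_{6k+1}$. Otherwise, following $Y_{6k+1}$ and then a rung, we
would find a path in the drawing from $B$ to a vertex of $P$ in block $6k+1$ that avoids the image of the first path
of block $6k+2$, contrary to planarity. The same holds for $Y_{6k+5}$. As the five indices are quiet, every edge at
a vertex of $B$ or of $\bigcup\mathcal D$ therefore lies in $W_k$ or in $F$. So we may reduce the members of
$\mathcal D$ in $G$. Then $B$ is a band, by block $6k+3$ and by blocks $6k+1$ and $6k+5$, and the frame $F\cup B$ is
closed.

\medskip\noindent\textbf{Step 3: Progress.}
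In cases (a) and (b) the genus has grown. In case (c) one hole has become two. Every vertex of $Z$ that lost an edge
still has neighbours in windows on both sides of $W_k$. So $K$ stayed connected when we deleted edges and reduced.
After the middle strip of the band is removed from the core, each other hole of $K$ is therefore in the same piece
as a new hole.

If any edge was deleted, then a vertex of $Z$ and two windows connect the two new holes. If none was, consider the
images of the paths of the witness, extended by their access paths. They avoid the images of the useful paths, and
hence the middle strip. So they connect the two new holes, or form a cross on each new outer cycle. In all cases no
new piece is flat.
\end{proof}

\section{The local structure theorem}\label{sec:local}

We shall declare some pieces \emph{frozen} and never touch them again. A frozen piece has two holes and a vertex,
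already paid for, whose deletion leaves two flat pieces. Each frozen piece contains a jump, so by
Lemma~\ref{lem:minor} there are fewer than $t^2$ of them. A piece, and each of its holes, is \emph{active} if the
piece is neither flat nor frozen.

\begin{lemma}\label{lem:freeze}
Suppose that a closed frame of width $s\ge\theta+10$ and genus less than $t^2$ has more than $4t^2$ active holes.
Then $G$ has a shadow of cost at most $t^2$ with a closed frame of width $s-3$ in the same surface, which keeps all
flat and frozen pieces and has one more frozen piece.
\end{lemma}

\begin{proof}
Prepare the active pieces, let $R$ be the union of their graphs $R$, and choose one terminal at each active hole.
Apply Lemma~\ref{lem:minor}(ii) to the frame peeled to $C_1$. By Proposition~\ref{prop:gallai}, there is a set $Z$ of
fewer than $t^2$ vertices such that each component of $R-Z$ contains at most one chosen terminal, and hence at most
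one cycle $C_1$ that avoids $Z$.

Peel the active collars to $C_3$ and consider the frame in $G-Z$. At most $|Z|$ of the cycles $C_1$ meet $Z$, and
they fall into at most $|Z|$ paths. So all but $2|Z|$ of the active holes are now alone in their pieces. By
Corollary~\ref{cor:cross} and Lemma~\ref{lem:minor}(iii), fewer than $\kappa$ of these pieces are not flat. So more
than $|Z|$ of them are flat. Each of those has a neighbour in $Z$, because its hole was active. Hence two of them
have a common neighbour $z\in Z$. Restore $z$ with one edge to each of the two, and freeze the resulting piece.
\end{proof}

\begin{theorem}\label{thm:local}
There is a constant $c$ with the following property. Let $r\ge t^{12}$, and let $M$ be a $ct^{24}r$-wall in an
$H$-minor-free graph $G$. Then some shadow of $G$ of cost $O(t^{44})$ has a drawing $F\cup V_1\cup\dots\cup V_b$ with
$b<\kappa$ vortices of depth $O(t^{42})$ in a surface where $H$ does not embed, such that $F$ meets at least $r$
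horizontal paths of $M$.
\end{theorem}

\begin{proof}
Let $s\in O(t^{12})$ be a large enough multiple of $t^2\theta$. By Lemma~\ref{lem:shadow}, no shadow of $G$ has an
$H^+$-minor.

\medskip\noindent\textbf{The first frame.}
Apply Proposition~\ref{prop:flat} to get a flat $(r+30s)$-subwall, pay for $A$, and reduce the rendition. Let
$O_1,\dots,O_{2s+1}$ be the outermost concentric cycles of the subwall, starting with its outer cycle. Each is linked
to the corners by four disjoint paths, so none lies in a cell. As cells have at most three nodes, it follows that for
$i\ge2$ the cycle $O_i$ shares a node with each horizontal path that crosses it. The parts of the subwall inside and
outside $O_i$ are connected and attach to it alternately, so they lie on opposite sides of its image. Thus the images
are nested in order.

The part of the drawing between the images of $O_2$ and $O_{2s+1}$ is a closed frame in the sphere with two holes.
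The horizontal paths give $16s$ disjoint paths between the holes, so the frame has width $s$. We call the inner hole
the \emph{anchor}. Its piece is already drawn, hence flat, and its boundary cycle meets at least $r$ horizontal paths
of $M$. We shall never change this cycle or what is drawn inside it.

\medskip\noindent\textbf{Growing the frame.}
If there are more than $4t^2$ active holes, apply Lemma~\ref{lem:freeze}. Otherwise prepare the active pieces, and
apply Lemma~\ref{lem:band} to one of them if possible. Repeat this as long as possible. By Lemma~\ref{lem:minor}(i),
the genus stays below $t^2$ and $H$ does not embed in the surface. Each step raises the sum of the genus and the
number of frozen pieces, or keeps this sum and raises the number of active holes. So there are $O(t^4)$ steps. They
cost $O(t^6)$ in total, and the width never drops below $s/2$.

\medskip\noindent\textbf{Filling the holes.}
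At the end there are at most $4t^2$ active holes. By Lemma~\ref{lem:useful}, there is
$q\in O((st^2)^2)=O(t^{28})$ such that in each active piece $K$, no $(R,\Omega_h)$ has a crooked transaction of order
$q$, and any two sets $\Omega_h,\Omega_{h'}$ are separated in $R$ by fewer than $q$ vertices. By
Proposition~\ref{prop:crooked} and Lemma~\ref{lem:repair}, each $(K,h)$ has a rendition of depth at most some
$d\in O(sq)=O(t^{40})$. By Lemma~\ref{lem:lift}, applied to $R$ and all sectors, any two outer cycles are separated
in $K$ by $O(sq)$ vertices.

Delete all these separators, at a cost of $O(t^{44})$. For each active hole $h$, restrict its rendition to the
components of what is left of $K$ that meet the outer cycle of $h$, and paste it into the disc bounded by that cycle.
These subgraphs are disjoint for different holes. Components that meet no outer cycle are reduced. Delete the
connecting vertex of each frozen piece, and use Proposition~\ref{prop:two} for all flat pieces except that of the
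anchor. After reducing the renditions, we have a drawing $F\cup V_1\cup\dots\cup V_b$ of a shadow with $b\le4t^2$
vortices of depth at most $d$.

\medskip\noindent\textbf{Fewer vortices.}
Let $g$ be the genus. As long as $b\ge\kappa$, we lower $2g+b$ as follows. There are at most $6t^2$ rounds. Each
destroys fewer than $\theta$ of the cycles in the collar of the anchor, so more than $\theta$ of these, or their
images, always survive. They bound discs that contain the anchor and no vortex.

Obtain $\hat F$ from $F$ by contracting the anchor to a vertex $x_0$ and adding, in the disc of each vortex, a
\emph{centre} adjacent to its nodes. Let $X$ consist of $x_0$ and the centres.

Suppose first that $(\hat F,X)$ is $\theta$-wide. Repeat the proof of Lemma~\ref{lem:minor}(iii) for $\kappa$ centres,
but add inside each web a subcubic cylindrical grid around the centre, with $10$ cycles and $160$ radial paths. In $F$
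these grids become collars satisfying \textbf{F1}, each enclosing one vortex and so defining a piece with a single
hole. If none of these pieces were flat, then Corollary~\ref{cor:cross} would supply the crosses with free ends which
that proof turns into an $H^+$-minor. So one of them is flat. We redraw it by Proposition~\ref{prop:two} and reduce,
which removes a vortex.

Otherwise some curve of length less than $\theta$ violates wideness. It avoids $x_0$, since a short curve through
$x_0$ stays inside a surviving cycle. If it contains a subcurve between two centres, take a minimal one, delete its
vertices in $F$, and merge the two vortices along it. If not, it is closed and passes through at most one centre.
Delete its vertices in $F$. If it passes through a centre, it divides the nodes there into two segments, and we split
that vortex in two by deleting a minimum separator between them. Now cut the surface along the curve and cap it with
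discs. If the surface stays connected, then $g$ drops and $b$ grows by at most one. Otherwise keep the part containing
$x_0$ and reduce the components on the other part. That part has positive genus or contains a whole vortex, so again
$2g+b$ drops. In both cases $H$ does not embed in the new surface, as it would then embed in the old one.

At any time, the cyclic order of the nodes of a vortex is a concatenation of $O(t^2)$ segments of the original orders,
with some nodes deleted. Each such segment is separated from the other nodes of its original vortex by $d$ vertices.
So all depths are in $O(t^2d)=O(t^{42})$, and all rounds together cost $O(t^{44})$.
\end{proof}

\section{From local to global}\label{sec:global}

The \emph{torso} of a bag in a tree-decomposition is obtained from the subgraph it induces by turning its
intersections with the adjacent bags into cliques. A graph is built from its torsos by clique-sums, so the next
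theorem implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:global}
Every $H$-minor-free graph $G$ has a tree-decomposition of adhesion $O(t^{1360})$ in which each torso, after deleting
$O(t^{1360})$ apices, has a drawing with fewer than $\frac12(t-3)(t-4)$ vortices of width $O(t^{1402})$ in a surface
where $H$ does not embed.
\end{theorem}

\begin{proof}
Let $a\in O(t^{44})$ and $d\in O(t^{42})$ bound the cost and the depth in Theorem~\ref{thm:local}, and put
$r=a+2d+t^{12}$. Let $k\in O(t^{1360})$ be given by Proposition~\ref{prop:wall} for $w=ct^{24}r\in O(t^{68})$. We prove
by induction on $|V(G)|$ that for every set $X$ of at most $3k+1$ vertices there is such a decomposition with a
\emph{root bag} that has $X$ among its apices.

If $G$ has at most $4k+1$ vertices, then one bag consisting of apices will do, since $H$ does not embed in the sphere.
So we may assume that $|X|=3k+1$. It suffices to find a root bag $\beta\supseteq X$ such that, for some partition of
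$V(G)\setminus\beta$ into pairwise non-adjacent parts, each part has its neighbours in a set $X'\subseteq\beta$ with
$|X'|\le3k$, and $G[\beta]$ with all sets $X'$ made cliques has the required form. Indeed, each part together with its
set $X'$ misses a vertex of $X$, so we can apply induction to it and attach its root bag to $\beta$.

Suppose that for some set $S$ of at most $k$ vertices, every component $D$ of $G-S$ contains at most $2k$ vertices of
$X$. Then take $\beta=X\cup S$, consisting of apices, and the sets $X'=(X\cap D)\cup S$.

Otherwise Proposition~\ref{prop:wall} gives a wall. Apply Theorem~\ref{thm:local} to it, let $A$ be the set of vertices
paid for, and delete $A$ from the shadow $G'=F\cup V_1\cup\dots\cup V_b$. Decompose each vortex by
Proposition~\ref{prop:linear}, and shrink each bag $B_j$ to
\[ B_j'=\{x_j\}\cup(B_j\cap B_{j-1})\cup(B_j\cap B_{j+1}). \]
Let $U$ consist of $V(F)$ and all sets $B'_j$.

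Consider a component $D$ of $G-A-U$. By Lemma~\ref{lem:shadow}, either $D$ misses $G'$ and its neighbours in $U$ form
a clique of $G'$ of size at most three, or $D\cap V(G')$ is connected in $G'$. In the second case $D\cap V(G')$ lies
in one set $B_j\setminus B'_j$, and the neighbours of $D$ in $U$ lie in $B'_j$. Either way $|N(D)|<r$. So some
horizontal path of the wall avoids $N(D)$ and has a vertex in $U\cup A$. This path does not lie in $D$, and hence
$|X\cap D|\le2k$ by Proposition~\ref{prop:wall}.

Take $\beta=U\cup A\cup X$ with apices $A\cup X$, and the sets $X'=(X\cap D)\cup N(D)$. Without its apices, the torso
is a subgraph of the graph obtained from $F$ by making each $B'_j$ a clique. The latter has a drawing with at most $b$
vortices of width at most $2d+1$. When a node in $X$ is deleted, we merge its bag into a neighbouring one. If a vortex
loses all its nodes, we make one of its other vertices a node. The width is then at most
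$(3k+2)(2d+1)\in O(t^{1402})$.
\end{proof}

\section{Conclusion}

We have not tried to optimise the exponents. The bounds in Theorem~\ref{thm:local} have degree at most $44$, and the
remaining loss comes almost entirely from Propositions~\ref{prop:flat} and~\ref{prop:wall}. Any improvement to these
carries over directly. It would be interesting to know whether this proof can also be turned into a fast algorithm.

\begin{thebibliography}{99}\small

\bibitem{CC} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem.
\emph{J. ACM} 63(5), 2016.

\bibitem{CT} J.~Chuzhoy and Z.~Tan. Towards tight(er) bounds for the Excluded Grid Theorem.
\emph{J. Combin. Theory Ser. B} 146:219--265, 2021.

\bibitem{DKMW} R.~Diestel, K.~Kawarabayashi, T.~M\"uller, and P.~Wollan. On the excluded minor structure theorem for
graphs of large tree-width. \emph{J. Combin. Theory Ser. B} 102:1189--1210, 2012.

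\bibitem{EH} J.~Erickson and S.~Har-Peled. Optimally cutting a surface into a disk.
\emph{Discrete Comput. Geom.} 31:37--59, 2004.

\bibitem{Gal} T.~Gallai. Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen.
\emph{Acta Math. Acad. Sci. Hungar.} 12:131--173, 1961.

\bibitem{GPW} M.~Gorsky, E.~Protopapas, and S.~Wiederrecht. Quickly excluding an annotated planar graph.
ICALP 2026. arXiv:2602.06516.

\bibitem{GSW} M.~Gorsky, M.~T.~Seweryn, and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem.
arXiv:2504.02532, 2025.

\bibitem{HJ} M.~Hajiaghayi and M.~JafariRaviz. Graph minor decomposition in almost-linear time.
arXiv:2612.02453, 2026.

\bibitem{KTW18} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. A new proof of the flat wall theorem.
\emph{J. Combin. Theory Ser. B} 129:204--238, 2018.

\bibitem{KTW21} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. Quickly excluding a non-planar graph.
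arXiv:2010.12397, 2021.

\bibitem{Lov} L.~Lov\'asz. Graph minor theory. \emph{Bull. Amer. Math. Soc.} 43:75--86, 2006.

\bibitem{MSTW} J.~Matou\v sek, E.~Sedgwick, M.~Tancer, and U.~Wagner. Untangling two systems of noncrossing curves.
\emph{Israel J. Math.} 212:37--79, 2016. arXiv:1302.6475.

\bibitem{RS6} N.~Robertson and P.~D.~Seymour. Graph minors. VI. Disjoint paths across a disc.
\emph{J. Combin. Theory Ser. B} 41:115--138, 1986.

\bibitem{RS9} N.~Robertson and P.~D.~Seymour. Graph minors. IX. Disjoint crossed paths.
\emph{J. Combin. Theory Ser. B} 49:40--77, 1990.

\bibitem{RS10} N.~Robertson and P.~D.~Seymour. Graph minors. X. Obstructions to tree-decomposition.
\emph{J. Combin. Theory Ser. B} 52:153--190, 1991.

\bibitem{RS16} N.~Robertson and P.~D.~Seymour. Graph minors. XVI. Excluding a non-planar graph.
\emph{J. Combin. Theory Ser. B} 89:43--76, 2003.

\bibitem{TW} D.~M.~Thilikos and S.~Wiederrecht. Excluding surfaces as minors in graphs.
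arXiv:2306.01724v4, 2024. See also arXiv:2601.19230.

\end{thebibliography}
\end{document}
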